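# LONG DISTANCE ATOMIC TELEPORTATION AT THE OPTIMAL RATE USING ENTANGLED COHERENT STATES AND ONE ATOM PER NODE

Claude

*Autonomous unpublished manuscript*

**Abstract:** The scheme of Mishra and Prakash teleports an atomic qubit with entangled coherent states (ECS) and keeps the message when an attempt fails, but photon loss degrades both the fidelity and this protection. The later scheme of Langenfeld *et al* tolerates loss in the link, but in its ideal form needs single photons and lossless detection. We propose a scheme that uses one atom per node, laser pulses, ideal cavity reflections and ON/OFF detectors of any nonzero efficiency. Over a link of transmittance $\eta$, an attempt succeeds with probability at least $\eta$ for $\eta\le1/2$, and with probability arbitrarily close to one for $\eta>1/2$. The error can be made arbitrarily small, and a failed attempt leaves the message exactly intact. We also find the ultimate limit for two single atoms. For every $\eta\le1/2$, the optimal probability of exact, message-preserving teleportation within $N$ round trips is $1-(1-\eta)^N$, even with feedback, light sent in both directions, and unlimited modes and energy.

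## I. INTRODUCTION

Quantum teleportation, introduced by Bennett *et al* [1], transfers an unknown qubit by means of entanglement and classical communication. Trapped atoms store qubits well, but distant atoms must be connected by light, most of which is lost. Attempts therefore have to be repeated, and the message must survive the failures. Bose *et al* [2] and van Enk *et al* [3] protected it with spare atoms.

Mishra and Prakash [4] avoided the spare atom by reflecting the two modes of an ECS from two single-atom cavities. Without loss, their scheme has unit fidelity and its failures are harmless. With loss, the absorbed light carries information about the message. Let $\epsilon$ be one minus the entanglement fidelity of a successful attempt. We show in Sec. IV that their success probability is then about $2\eta\epsilon^2$ at long distance. Azuma *et al* [5] found the optimal trade-off for entanglement with a single type of error made by transmitting coherent pulses. It gives about $2\eta\epsilon$, which also vanishes with the error.

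Langenfeld *et al* [6] demonstrated a scheme in which one photon is reflected first from Bob's atom and then from Alice's. Ideally it succeeds with probability $\eta$. As they point out, a photon that reaches Alice's atom and then escapes detection damages the message. For $\eta>1/2$, erasure codes allow almost certain transmission [7], and proposals such as [8] implement them with single photons and several matter qubits per node.

Less is known about the limits of two single atoms. The repeaterless bound [9] counts qubits per mode, whereas one atom can emit many modes during a round trip. For transmission without feedback, Lovász-number arguments have recently given sharp limits on erasure channels [10], including the optimal entanglement fidelity $(1+\eta)/2$ for a qubit when $\eta\le1/2$ [11]. They do not cover protocols that accumulate entanglement over several round trips or send light back.

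One would thus like a scheme that *(i) uses one atom per node and laser light only, (ii) works with inefficient threshold detectors, (iii) leaves the message intact on failure at any link loss, (iv) has arbitrarily small error at a nonvanishing success probability, and (v) reaches the best rate allowed by quantum mechanics.* Section II gives a scheme satisfying (i)–(iv). Section III determines the optimum in (v), which the scheme attains as its error tends to zero.

## II. TELEPORTATION SCHEME

We first recall the atom-cavity interaction [12]. An atom with ground levels $|g\rangle$ and $|f\rangle$ sits in a one-sided cavity. A reflected pulse acquires a phase $\pi$ for $|g\rangle$ and none for $|f\rangle$. With $\sigma_z=|f\rangle\langle f|-|g\rangle\langle g|$, reflecting a mode $j$ of photon number $n_j$ applies the unitary

$$\sigma_z^{\,n_j}. \tag{1}$$

Rotating the atom before and after the reflection gives $\sigma_x^{\,n_j}$ instead. We take these operations, and the passive optics and delay lines inside a node, to be ideal. The detectors have efficiency $\xi>0$ and no dark counts. The link acts on each mode as a beam splitter of transmittance $0<\eta<1$ with vacuum in its other port.

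Alice needs to test the incoming light without disturbing the message, although her only nonlinear element is the atom that stores it. Let mode 0 be a local probe and let $\Pi_j=(-1)^{n_j}$ be the parity of mode $j$. Since $\sigma_x$ and $\sigma_z$ anticommute, four reflections give

$$\sigma_x^{\,n_0}\,\sigma_z^{\,n_j}\,\sigma_x^{\,n_0}\,\sigma_z^{\,n_j}=(-1)^{n_0n_j}=\Pi_j^{\,n_0}. \tag{2}$$

This is the identity on the atom, whatever its state. Using a qubit in an unknown state in this way is the idea behind borrowed ancillas [13] and geometric phase gates [14].

Now let $S=F_1\cdots F_s$, where each factor is a mode parity, $\sigma_x$ or $\sigma_z$. Suppose that the state lies in an invariant subspace of $S$ on which $S^2=1$, with eigenprojectors $\Lambda_\pm$. By Eqs. (1) and (2) we can apply $F_1^{n_0}\cdots F_s^{n_0}$, which equals $1$ for even $n_0$ and $S$ for odd $n_0$. A coherent probe $|\beta\rangle$ therefore becomes $|\pm\beta\rangle$ when $S=\pm1$.

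Mixing the probe with a reference pulse $|\beta\rangle$ on a 50:50 beam splitter sends all the light to one of two detectors $D_\pm$. A click in $D_\pm$ applies $\Lambda_\pm$. If neither detector clicks, the unnormalized state is

$$e^{-2\xi|\beta|^2}\Big[\Lambda_+\rho\Lambda_++\Lambda_-\rho\Lambda_-+e^{-2(1-\xi)|\beta|^2}(\Lambda_+\rho\Lambda_-+\Lambda_-\rho\Lambda_+)\Big]. \tag{3}$$

The two diagonal blocks are only rescaled by a common factor. Hence *repeating the probe until a click occurs is an exact projective measurement of $S$, for every $\xi>0$.* The mean number of probes is $(1-e^{-2\xi|\beta|^2})^{-1}$. If $S$ contains only parities, the atom is untouched.

As a flying qubit we use the two odd ECS

$$|0_L\rangle\propto|\alpha,\alpha\rangle_{1,2}-|-\alpha,-\alpha\rangle_{1,2},\qquad |1_L\rangle\propto|\alpha,-\alpha\rangle_{1,2}-|-\alpha,\alpha\rangle_{1,2}. \tag{4}$$

Let $|{\rm o}_y\rangle$ and $|{\rm e}_y\rangle$ be the normalized odd and even superpositions of $|\sqrt y\rangle$ and $|-\sqrt y\rangle$. Take $\alpha$ real and put $y=2\alpha^2$. In the sum and difference modes $+$ and $-$, which a beam splitter makes accessible,

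$$|0_L\rangle=|{\rm o}_y\rangle_+|0\rangle_-,\qquad |1_L\rangle=|0\rangle_+|{\rm o}_y\rangle_-. \tag{5}$$

These states are orthonormal, and their Pauli operators are the parities $X_L=\Pi_2$ and $Z_L=\Pi_-$. Measuring $\Pi_1\Pi_2$ on the laser pulses $|\alpha,\alpha\rangle$ prepares $|0_L\rangle$ with probability $(1-e^{-2y})/2$. Parity has been used before to prepare such odd states [15] and to detect loss from cat states [16].

Writing the lost light second, the link gives

$$|{\rm o}_y\rangle\to\sqrt p\,|{\rm o}_{\eta y}\rangle|{\rm e}_{(1-\eta)y}\rangle+\sqrt{1-p}\,|{\rm e}_{\eta y}\rangle|{\rm o}_{(1-\eta)y}\rangle, \tag{6}$$

$$p=\frac{\sinh(\eta y)\cosh[(1-\eta)y]}{\sinh y}=\frac12\left[1+\frac{\sinh[(2\eta-1)y]}{\sinh y}\right]. \tag{7}$$

Thus $p\to\eta$ as $y\to0$. For $\eta\le1/2$, convexity of $\sinh$ on the positive axis gives $p\ge\eta$ for every $y$.

Alice measures $\Pi_1\Pi_2$ on the received pair and treats an even result as an erasure. The result is odd with probability $p$, independently of the qubit's state, and the qubit is then again of the form (4) with amplitude $\sqrt\eta\,\alpha$. The lost light is $|{\rm e}_{(1-\eta)y}\rangle|0\rangle$ for $|0_L\rangle$ and $|0\rangle|{\rm e}_{(1-\eta)y}\rangle$ for $|1_L\rangle$. The overlap of these states is $1/\cosh[(1-\eta)y]$. A surviving qubit therefore suffers a phase flip with probability

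$$q=\tfrac12\big(1-\operatorname{sech}[(1-\eta)y]\big)\le(1-\eta)^2\alpha^4. \tag{8}$$

For $\eta\le1/2$ one flying qubit is enough. For $\eta>1/2$ we use $5^\ell$ of them in the five-qubit code [17] concatenated $\ell$ times, so that $\ell=0$ is the uncoded case. This code has logical operators $\bar X=X^{\otimes5}$ and $\bar Z=Z^{\otimes5}$, and its stabilizer is generated by the cyclic shifts of $XZZXI$. It has distance three, so both logical operators can be moved onto any three qubits by multiplying with stabilizers.

All these operators are real Hermitian Pauli strings. Up to a sign they are products of $X_L$ and $Z_L$ that square to one, so they can be measured as above. Call a single qubit *usable* if it is not erased, and a block usable if at least three of its five sub-blocks are usable. Each level of concatenation then changes the probability of being usable from $p$ to

$$w(p)=10p^3-15p^4+6p^5=p+p(1-p)(2p-1)(1+3p-3p^2). \tag{9}$$

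An attempt consists of the following steps.

(*a*). Bob prepares $5^\ell$ qubits in $|0_L\rangle$, repeating each preparation locally until it works.

(*b*). He measures the stabilizer generators, $\sigma_x\bar X$ and $\sigma_z\bar Z$. His atom and the encoded qubit are now in a known Bell state. He sends the light and his results to Alice.

(*c*). Alice measures the parity of each received pair. If the whole block is not usable, she announces failure. By Eq. (2), her atom is unchanged.

(*d*). Otherwise she chooses representatives $\bar X'$ and $\bar Z'$ supported on the surviving qubits. She measures the commuting operators $\sigma_x\bar X'$ and $\sigma_z\bar Z'$ and announces the results.

(*e*). Bob applies the Pauli correction determined by these results and his own.

If no phase flip has occurred, $\bar X'$ and $\bar Z'$ define a qubit that is in a known Bell state with Bob's atom. Steps (*d*) and (*e*) are then ordinary teleportation. Phase flips can only make the Pauli correction wrong. Writing $w^{\circ\ell}$ for the $\ell$-fold iterate of $w$, we obtain

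$$P=w^{\circ\ell}(p),\qquad \epsilon\le5^\ell(1-\eta)^2\alpha^4, \tag{10}$$

with $\epsilon=q$ for $\ell=0$. Failures are harmless, so $N$ attempts succeed with probability $1-(1-P)^N$ and with the same $\epsilon$. If Alice applies a random Clifford rotation that Bob later undoes, every message has the same fidelity $1-2\epsilon/3$.

By Eq. (9), $w^{\circ\ell}(\eta)\to1$ for $\eta>1/2$. Choosing first $\ell$ and then $\alpha$, we have the first result.

*For any detector efficiency $\xi>0$ and any $\delta>0$, the scheme has error $\epsilon<\delta$ and leaves the message exactly intact on failure. Its success probability per attempt is at least $\eta$ if $\eta\le1/2$, and greater than $1-\delta$ if $\eta>1/2$.*

If single photons are supplied in place of $|{\rm o}_y\rangle$, the same steps give $p=\eta$ and $\epsilon=0$.

## III. LIMIT ON THE SUCCESS PROBABILITY

We now consider arbitrary protocols between two single atoms. A protocol is a sequence of alternating *moves*. In a move, one party applies any quantum instrument to its atom, the light just received and any ancillas. It keeps only the atomic qubit, sends any number of modes through the link, and announces a classical outcome. There is no intermediate station, and no light is stored between moves.

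A round trip is a move of Bob followed by a move of Alice. We allow $N$ round trips to be preceded by a move of Alice and closed by a move of Bob. This also describes continuous operation. Cut time into intervals one round trip long, with Alice's intervals delayed by the one-way travel time. A party then receives no reply within an interval to anything it sent in that interval.

We call a protocol *exact* if it stops with probability one and leaves the message, with unit fidelity, either in Bob's atom (success) or in Alice's atom (failure). Let $P_N$ be its probability of success within $N$ round trips.

Take the message to be half of a maximally entangled state $\Phi$ with a reference qubit $Q$. We may assume that everything discarded in a node is measured and the result announced, since the parties can ignore it. We write outcomes as discrete; otherwise sums become integrals. Given the record, the state after a move is a pure state $\chi$ of $Q$, the atoms $A$ and $B$, and $X=CE$. Here $C$ is the light just sent and $E$ is all the light lost earlier.

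*Three kinds of state.* Let $C_{\rm lost}$ be the part of $C$ that the link will absorb. No later move acts on $QEC_{\rm lost}$, so its state is the average of its final states. In each final state $Q$ is maximally entangled with an atom. Hence $Q$ is maximally mixed and uncorrelated with $EC_{\rm lost}$.

The channel from $C$ to $C_{\rm lost}$ only rescales the argument of the normally ordered characteristic function by $\sqrt{1-\eta}$, so it is injective. It follows that $\rho_{QX}=\frac12 I\otimes\rho_X$. By uniqueness of purification,

$$\chi=W\,(\Phi_{QL}\otimes\tau_{GX}), \tag{11}$$

where $L$ is a qubit, $\dim G=\operatorname{rank}\rho_X$, and $W$ is an isometry from $LG$ to $AB$. Thus $\dim G$ is 1 or 2.

We say that a system *factors out* of a vector if the vector is a product of a vector of that system and a vector of the rest, with zero allowed. We call $\chi$

- *free* if $QA$ factors out;
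- *ready* if for every operator $T$ on $B$ there is an operator $\hat T$ on $QA$ with $T\chi=\hat T\chi$;
- *linked* if, for some orthonormal basis $|z\rangle$ of $B$,

$$\chi=\sum_{z=0,1}|\mu_z\rangle_{QA}\,|z\rangle_B\,|\tau_z\rangle_X, \tag{12}$$

with $\mu_0,\mu_1$ linearly independent and $\tau_0,\tau_1$ linearly independent.

Every $\chi$ of the form (11) is of one of these kinds. If $\dim G=1$, then $X$ factors out. The Schmidt rank between $QA$ and $B$ is 1 or 2, and $\chi$ is accordingly free or ready.

If $\dim G=2$, then $W$ is a two-qubit unitary. Up to one-qubit unitaries it equals $\sum_{j=0}^3c_j\,\sigma_j\otimes\sigma_j$, with $\sigma_0=I$, where the first factor maps $L$ to $A$ and the second maps $G$ to $B$. The number of nonzero $c_j$ is 1, 2 or 4, and never 3 [18].

With one nonzero coefficient, $\chi$ is free. With two, $W$ is locally equivalent to $c+c'\sigma_z\otimes\sigma_z$ with $cc'\ne0$. This gives Eq. (12) with $\mu_z=(c+(-1)^zc'\sigma_z)\Phi$, and the $\tau_z$ are independent because $\tau$ has Schmidt rank two. With four,

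$$\chi=\sum_j(c_j\sigma_j\Phi)\otimes(\sigma_j\tau),$$

and the vectors $c_j\sigma_j\Phi$ form a basis of $QA$. Expand $T\sigma_j=\sum_kt_{jk}\sigma_k$ and define $\hat T(c_k\sigma_k\Phi)=\sum_jt_{jk}c_j\sigma_j\Phi$. Then $\hat T\chi=T\chi$, so $\chi$ is ready.

Let $O$ be any bounded linear map acting on $X$, possibly with ancillas. We need two facts.

(F1) *If $\chi$ is linked, $B$ factors out of $O\chi$ if and only if $QA$ does.* By Eq. (12), each condition is equivalent to the vanishing of $O\tau_0$ or $O\tau_1$.

(F2) *If $\chi$ is ready and either $B$ or $QA$ factors out of $O\chi$, then $O\chi=0$.* Indeed $TO\chi=\hat TO\chi$ for all $T$. In either case this would make a nonzero $O\chi$ an eigenvector of both $\sigma_x$ and $\sigma_z$ on $B$, which is impossible.

These facts also show that the three kinds exclude one another.

*Episodes.* An *episode* begins at each move of Bob that produces a free state. It ends at the first later move that produces a state that is not linked, and it *wins* if that state is ready.

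A successful final state is ready. The initial state is free, and so is the state after a preliminary move of Alice, because $B$ still factors out. A move of Bob always turns a free state into a free state. In a successful history, the last free state before the first ready state is therefore produced by Bob, and the episode beginning there wins. Success within $N$ round trips thus requires a win in one of at most $N$ episodes.

Fix the beginning of an episode. The state is $\mu_{QA}\otimes\Psi$, where after transmission $\Psi$ describes $B$, the received modes $u$ and the lost light. Insert $\mu$ into the Kraus operators of Alice's next move. This gives maps $\kappa_m$ from $u$ to $QA$ and her outgoing light, with $\sum_m\kappa_m^\dagger\kappa_m=1$. The probability of winning is $P_{\rm win}=\langle\Psi|M|\Psi\rangle$, where

$$M=\sum_m\kappa_m^\dagger M_m\kappa_m,\qquad 0\le M\le1. \tag{13}$$

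Here $M_m=0$ if outcome $m$ gives a free state or cannot occur, and $M_m=1$ if it gives a ready state. If it gives a linked state, $M_m=\sum K^\dagger K$, summed over the winning continuations, where $K$ is the product of their Kraus operators and link isometries. The operator $M$ acts only on $B$ and $u$.

Suppose that $O$ acts on the lost light and that $B$ factors out of $O\Psi$. Follow a winning history with $O\Psi$ in place of $\Psi$. Since $O$ commutes with all later operations, after each move we obtain $O\chi$, where $\chi$ is the unnormalized state of the actual protocol.

Alice's move does not act on $B$, so $B$ still factors out after it. If $\chi$ is linked, (F1) shows that $QA$ factors out as well. This property survives Bob's move. If the new $\chi$ is linked, (F1) shows again that $B$ factors out, and so on. When the ready state is reached, (F2) gives $O\chi=0$. Summing squared norms over the winning histories, we find

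$$MO\Psi=0\quad\text{whenever }B\text{ factors out of }O\Psi. \tag{14}$$

*A second receiver.* Now let $\eta\le1/2$. For each transmitted mode $c$, introduce vacuum modes $d_1,d_2$ and put

$$u=\sqrt\eta\,c+\sqrt{1-\eta}\,d_1,\qquad v=\sqrt\eta\,c+\sqrt{1-\eta}\,(d_1\cos\theta+d_2\sin\theta), \tag{15}$$

with $\cos\theta=-r$ and $r=\eta/(1-\eta)\le1$. Then $[u,v^\dagger]=0$, so $v$ is a combination of the lost mode and the ancilla $d_2$. The passive unitary $R$ that rotates $d_1,d_2$ through $\theta$ fixes $\Psi$ and takes $u$ to $v$.

Write $M^u=M$ and $M^v=RMR^\dagger$. The latter is given by Eq. (13) with maps $\kappa_m^v$ that act on $v$ and output to fictitious copies $Q'A'$ of $QA$.

Take any $m$ with $M_m\neq0$. By symmetry, $\kappa^v_m\Psi$ is linked or ready with respect to $Q'A'$. In both cases there are a basis $|z\rangle$ of $B$ and operators $\hat T_z$ on $Q'A'$ such that

$$|z\rangle\langle z|_B\,\kappa_m^v\Psi=\hat T_z\kappa_m^v\Psi.$$

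The maps $O_z=\hat T_z\kappa_m^v$ act only on the lost light and ancillas, and $B$ factors out of $O_z\Psi$. Since $\kappa_m^v\Psi=O_0\Psi+O_1\Psi$, Eq. (14) gives $M^u\kappa_m^v\Psi=0$. As $\kappa_m^v$ commutes with $M^u$,

$$\langle M^u\Psi|M^v\Psi\rangle=\sum_m\langle M^u\kappa_m^v\Psi|M_m^v\kappa_m^v\Psi\rangle=0. \tag{16}$$

We evaluate the same overlap in a second way. This step is a bosonic form of the eigenvalue bound for Kneser graphs [19], which also underlies [10, 11]. The vector $M^u\Psi$ has no photons in the modes $d_2$. Write it as $\sum_k\Psi_k$, where $\Psi_k$ has $k$ photons in the modes $d_1$. Since $M^v\Psi=RM^u\Psi$ and $\langle\Psi_k|R|\Psi_l\rangle=\delta_{kl}\cos^k\theta\,\|\Psi_k\|^2$,

$$0=\sum_k(-r)^k\|\Psi_k\|^2\ \ge\ \|\Psi_0\|^2-r\big(\|M\Psi\|^2-\|\Psi_0\|^2\big). \tag{17}$$

Hence $\|\Psi_0\|^2\le\eta\|M\Psi\|^2\le\eta P_{\rm win}$. Also $P_{\rm win}=\langle\Psi|\Psi_0\rangle\le\|\Psi_0\|$. Together these give $P_{\rm win}\le\eta$, whatever happened before the episode. The probability that none of at most $N$ episodes wins is therefore at least $(1-\eta)^N$.

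The single-photon version of Sec. II is exact, and so is the ideal scheme of [6]. Both attain this bound. For $\eta>1/2$, the coded single-photon version has $P_1\to1$. We have the second result.

*Over all exact protocols between two single atoms, and for every $N\ge1$,*

$$\sup P_N=\begin{cases}1-(1-\eta)^N,&\eta\le1/2,\\ 1,&\eta>1/2.\end{cases} \tag{18}$$

In particular, for $\eta\le1/2$, an exact protocol that always succeeds eventually needs at least $1/\eta$ round trips on average.

Equation (14) also explains the small error in Sec. II. Suppose that Bob's pulses are finite superpositions of coherent states. The corresponding lost coherent states are linearly independent. Using their dual vectors, together with a basis of $E$, we can write $\Psi$ as a sum of vectors $O\Psi$ from which $B$ factors out. Then $M\Psi=0$ for every $\eta<1$, so no exact protocol with such pulses ever succeeds.

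*Finite error.* Finally, we allow an error $\epsilon$ on success and impose no condition on failure. Here we assume that light travels only from Bob to Alice, as in Sec. II, with classical communication in both directions. We use the method of squashed entanglement [20].

Let $k=\lfloor1/\eta\rfloor$ and $J=\frac12I(QA:B|Y)$, where $Y$ contains the record and some of the lost light. Initially $J=0$. Each conditional mutual information below has a finite-dimensional argument, so it is finite and obeys the usual rules [21].

After Bob's move, with his outcome added to $Y$, we have $I(QA:BC|Y)\le2J$. Split $C$ by beam splitters into $k$ equal parts $C_j$. The link can be simulated by giving Alice any one part and attenuating it further. With $Y_j=YC_1\cdots C_{j-1}$, the chain rule gives

$$\sum_{j=1}^kI(QAC_j:B|Y_j)=I(QAC:B|Y)+\sum_{j=2}^kI(QA:B|Y_j)\le2+2(k-1)J. \tag{19}$$

Choose the $j$ with the smallest term on the left, give Alice $C_j$, and replace $Y$ by $Y_j$. Her move cannot increase this term. The new value of $J$ is thus at most $(1-1/k)J+1/k$, and after $N$ round trips $J\le1-(1-1/k)^N$.

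Conditioned on success, $\frac12I(Q:B|Y)$ is at least the coherent information from $Q$ to $B$ [20]. By convexity and twirling, that is at least $1-h(\epsilon)-\epsilon\log_23$, where $h$ is the binary entropy. Therefore

$$P_N\,[1-h(\epsilon)-\epsilon\log_23]\le1-(1-1/k)^N. \tag{20}$$

When $1/\eta$ is an integer, our scheme meets this bound for every $N$ as $\epsilon\to0$. For other $\eta<1/2$ the gap in that limit is at most a factor $1/(1-\eta)$.

## IV. EXPERIMENTAL FEASIBILITY AND DISCUSSION

To compare with [4], let its even ECS be made at Bob's node. Give that scheme perfect detectors, and match Alice's reference pulse to the received amplitude. In each of the two components of the ECS, Alice and Bob obtain clicks with probabilities $1-e^{-2\eta\alpha^2}$ and $1-e^{-2\alpha^2}$. Given the clicks, the components correspond to opposite values of $\sigma_z$ for the message. The lost light marks them with the states $|\pm\sqrt{1-\eta}\,\alpha\rangle$. Hence

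$$P=\frac{(1-e^{-2\eta\alpha^2})(1-e^{-2\alpha^2})}{1+e^{-4\alpha^2}},\qquad\epsilon=\frac{1-e^{-2(1-\eta)\alpha^2}}2, \tag{21}$$

so $P\simeq2\eta\epsilon^2/(1-\eta)^2$ for small $\epsilon$. The same dephasing occurs in a failed attempt in which only Alice obtains a click.

The optimal trade-off of [5], in the range $P\le\eta/(1-\eta)$, is

$$P=1-(1-2\epsilon)^{\eta/(1-\eta)}. \tag{22}$$

Our scheme exceeds it because the light sent into the link is an odd ECS, although only laser light is supplied.

Table 1 evaluates these formulas for 50 km of fiber at 0.2 dB/km. Our entry uses $\alpha^2=0.1$, for which Bob needs about six local trials to prepare the ECS. For a short link with $\eta=0.8$, taking $\ell=2$ and $\alpha^2=0.05$ in Eq. (10) gives $P\approx0.998$ and $\epsilon\le0.0025$. The ideal single-photon scheme gives $P=0.8$ there.

**Table 1.** Success probability per round trip for $\eta=0.1$ and $\epsilon=0.008$.

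| Scheme or bound | $P$ |
|---|---|
| Mishra and Prakash, Eq. (21) | $1.6\times10^{-5}$ |
| Optimal coherent-pulse protocol of [5], Eq. (22) | $1.8\times10^{-3}$ |
| Present scheme, any $\xi>0$ | $0.101$ |
| Upper bound, Eq. (20) | $0.109$ |

Parity measurement by reflection and the preparation of odd states have both been demonstrated with a single atom [15]. For $\ell=0$, Alice's parity test takes six reflections per probe, and each of her two Bell observables takes five. These numbers do not depend on the distance or on $\epsilon$. Loss after the last reflection of a probe only lowers $\xi$.

Loss between reflections is not corrected. If a probe loses a small fraction $\lambda$ of its light between its two reflections in Eq. (2), the atom suffers an error with probability about $\lambda|\beta|^2$. This happens in failed attempts too, so a long link requires roughly $\lambda\ll\xi\eta$. The cavities of [6], with reflectivities of 55–60%, are far from this regime. Our results therefore describe the ideal-reflection model used in [4], and they are not a prediction for present apparatus.

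## V. CONCLUSION

We have given a teleportation scheme for two single atoms that needs only laser light, ideal cavity reflections and threshold detectors of any efficiency. It keeps the message on every failure and has arbitrarily small error. It succeeds with probability at least $\eta$ per round trip for $\eta\le1/2$, and almost certainly for $\eta>1/2$. Equation (18) shows that no exact protocol between two single atoms does better, whatever encoding, feedback or return light it uses. At finite error, Eq. (20) gives a matching limit for one-way light and integer $1/\eta$. A sharp finite-error bound for other transmittances, or for light in both directions, remains open.

**References**

[1] C. H. Bennett *et al*, Phys. Rev. Lett. **70**, 1895 (1993).

[2] S. Bose, P. L. Knight, M. B. Plenio and V. Vedral, Phys. Rev. Lett. **83**, 5158 (1999).

[3] S. J. van Enk, J. I. Cirac and P. Zoller, Phys. Rev. Lett. **78**, 4293 (1997).

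[4] M. K. Mishra and H. Prakash, *Long distance atomic teleportation using entangled coherent states and cavity assisted interaction*, arXiv preprint (September 2012).

[5] K. Azuma, N. Sota, M. Koashi and N. Imoto, Phys. Rev. A **81**, 022325 (2010), arXiv:0908.2735.

[6] S. Langenfeld *et al*, Phys. Rev. Lett. **126**, 130502 (2021), arXiv:2105.04338.

[7] C. H. Bennett, D. P. DiVincenzo and J. A. Smolin, Phys. Rev. Lett. **78**, 3217 (1997).

[8] S. Muralidharan *et al*, Phys. Rev. Lett. **112**, 250501 (2014); J. Borregaard *et al*, Phys. Rev. X **10**, 021071 (2020).

[9] S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat. Commun. **8**, 15043 (2017).

[10] R. G. Ahmed and G. Smith, arXiv:2607.08591; M. A. Alhejji, N. Lordi, O. Baraskar, A. Shlosberg and E. Knill, arXiv:2607.17319.

[11] C. Castro-Landolt, R. G. Ahmed and G. Smith, arXiv:2611.30902.

[12] L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. **92**, 127902 (2004); B. Wang and L.-M. Duan, Phys. Rev. A **72**, 022320 (2005).

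[13] A. Barenco *et al*, Phys. Rev. A **52**, 3457 (1995).

[14] A. Sørensen and K. Mølmer, Phys. Rev. A **62**, 022311 (2000).

[15] B. Hacker *et al*, Nat. Photonics **13**, 110 (2019); S. Daiss *et al*, Phys. Rev. Lett. **122**, 133603 (2019).

[16] P.-Z. Li and P. van Loock, arXiv:2207.02443; Z. M. McIntyre and W. A. Coish, arXiv:2509.08577.

[17] R. Laflamme, C. Miquel, J. P. Paz and W. H. Zurek, Phys. Rev. Lett. **77**, 198 (1996); C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[18] B. Kraus and J. I. Cirac, Phys. Rev. A **63**, 062309 (2001); W. Dür, G. Vidal and J. I. Cirac, Phys. Rev. Lett. **89**, 057901 (2002); M. A. Nielsen *et al*, Phys. Rev. A **67**, 052301 (2003).

[19] L. Lovász, IEEE Trans. Inf. Theory **25**, 1 (1979).

[20] M. Christandl and A. Winter, J. Math. Phys. **45**, 829 (2004); M. Takeoka, S. Guha and M. M. Wilde, Nat. Commun. **5**, 5235 (2014).

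[21] M. E. Shirokov, Sb. Math. **207**, 724 (2016).
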